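\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
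\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\bias}{bias}

\title{Deterministic Algorithms and Matching Conditional Lower Bounds\\ for Hypergraph Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every hypergraph on $n$ vertices has cut and spectral sparsifiers with $\Ot(n)$ hyperedges, and randomized algorithms find them efficiently, even from a linear sketch or under updates. For graphs the randomness can be removed, by the algorithm of Batson, Spielman and Srivastava. We ask whether it can be removed for hypergraphs. Assuming that random $k$-XOR instances below the spectral threshold have no short strong refutations, we show that it cannot. Under the same assumption we determine the best deterministic size exponent for every fixed arity $r$.
\begin{enumerate}
\item Unconditionally, we give deterministic polynomial-time algorithms that, for fixed $\eps$, compute $(1\pm\eps)$ spectral sparsifiers with $\Ot(n^{r/2})$ hyperedges and cut sparsifiers with $\Ot(n^{\lfloor r/2\rfloor})$ hyperedges.
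\item Under the assumption, neither exponent can be lowered. This holds also for Las Vegas algorithms, and even if the output is an arbitrary bit string with an unbounded decoder. In particular, no deterministic polynomial-time algorithm attains size $\poly(n/\eps)$ for all arities.
\item For cuts, deterministic time $n^{O(\ell)}$ yields $\Ot(n(n/\ell)^{\lfloor r/2\rfloor-1})$ hyperedges. This trade-off has the optimal exponent under the subexponential form of the assumption.
\end{enumerate}
The lower bounds come from an unconditional reduction in which two inputs with the same sketch serve as a refutation. The reduction also applies to code sparsifiers and to $\ell_1$ row sampling.
\end{abstract}

\section{Introduction}

A sparsifier replaces a dense graph by a small reweighted subgraph that behaves almost identically. Bencz\'ur and Karger \cite{BK96} showed that $\Ot(n/\eps^2)$ edges preserve every cut, and Spielman and Teng \cite{ST11} obtained nearly linear size for the entire Laplacian quadratic form. Both constructions sample edges at random. Batson, Spielman and Srivastava \cite{BSS12} then reached $O(n/\eps^2)$ edges with a \emph{deterministic} polynomial-time algorithm.

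For a hypergraph $H=(V,E)$ with weights $w_e$, the counterpart of the quadratic form is the energy
\[
Q_H(x)=\sum_{e\in E}w_eQ_e(x),\qquad Q_e(x)=\max_{u,v\in e}(x_u-x_v)^2 .
\]
A reweighted sub-hypergraph $H'$ is a $(1\pm\eps)$ \emph{spectral sparsifier} \cite{SY19} if $Q_{H'}(x)\in(1\pm\eps)Q_H(x)$ for all $x\in\R^V$. It is a \emph{cut sparsifier} if this holds for all $x\in\{0,1\}^V$. Nearly linear size is achievable for both notions, whatever the arity \cite{CKN20,KKTY21b,Lee23,JLS23}. Recently, Liu and Zhang \cite{LZ26} obtained spectral sparsifiers with $O(n\log n/\eps^2)$ hyperedges.

\subsection{Computing Sparsifiers without Randomness}

With these size bounds in hand, one would like to know whether every algorithmic guarantee for graph sparsifiers carries over to hypergraphs. Khanna, Li and Putterman \cite{KLP25} listed the settings in which hypergraphs lagged behind. They closed the gap in three of them: linear sketching, fully dynamic algorithms and online algorithms. Their list has two further entries, deterministic algorithms and small-space algorithms. For graphs these are provided by \cite{BSS12} and by \cite{DMVZ20,MPR26}.

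All the nearly linear constructions for hypergraphs cited above are Monte Carlo: their output is correct with high probability, but it comes with no check. A general derandomization such as $\mathsf{P}=\mathsf{BPP}$ is not known to help, because we do not know how to recognize a good hypergraph sparsifier efficiently. This leaves a basic question.

\begin{center}
\emph{How small a hypergraph sparsifier can a deterministic polynomial-time algorithm find?}
\end{center}

\subsection{Our Contributions}

Input hypergraphs are unweighted and have distinct hyperedges, each of size between $2$ and the arity $r$. The arity is fixed. Constants in $O(\cdot)$ may depend on it, and $\Ot(\cdot)$ hides powers of $\log n$.

\paragraph{Deterministic Sparsifiers.}
A hypergraph can have about $n^r$ hyperedges. Our first result halves this exponent without randomness.

\begin{theorem}\label{thm:alg}
Fix $r\ge2$. Given an $n$-vertex hypergraph of arity $r$ and $\eps\in(0,1)$, one can compute in deterministic polynomial time
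\begin{enumerate}
\item[(a)] a $(1\pm\eps)$ cut sparsifier with $\Ot(n^{\lfloor r/2\rfloor}/\eps^2)$ hyperedges, and
\item[(b)] a $(1\pm\eps)$ spectral sparsifier with $\Ot(n^{r/2}/\eps^6)$ hyperedges.
\end{enumerate}
\end{theorem}

\paragraph{From Sketches to Refutations.}
Our lower bounds apply to a broad class of algorithms and outputs.

\begin{definition}\label{def:sketch}
An \emph{error-free $\eps$-spectral sketching algorithm} receives a hypergraph $H$ and a string of coins, and either fails or outputs a string of $s(n)$ bits. For each $H$, at least one choice of coins must give an output. There must be a function $D$, not necessarily efficient, such that every output $o$ on $H$ satisfies $D(o,x)\in(1\pm\eps)Q_H(x)$ for all $x\in\R^V$. For a \emph{cut} sketch, only $x\in\{0,1\}^V$ is required.
\end{definition}

Deterministic algorithms are error-free. So are Las Vegas algorithms, when stopped at twice their expected running time.

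A \emph{$k$-XOR instance} consists of $m$ \emph{scopes} $e=(i_1,\dots,i_k)\in[n]^k$ and signs $y\in\{\pm1\}^m$. In a \emph{random} instance, all scopes and signs are independent and uniform. For $x\in\{\pm1\}^n$, write $\chi_e(x)=x_{i_1}\cdots x_{i_k}$, and let
\[
\bias(y)=\frac1m\max_{x\in\{\pm1\}^n}\bigl|\ip{y}{\chi(x)}\bigr| .
\]
A \emph{$\delta$-verifier} is a deterministic algorithm that reads an instance and a witness, and accepts only if $\bias(y)\le\delta$. An accepted witness is thus a proof that no assignment satisfies more than a $(1+\delta)/2$ fraction of the equations $\chi_e(x)=y_e$. The following reduction uses no assumption.

\begin{theorem}\label{thm:red}
Fix $k\ge3$ and $\delta\in(0,1)$, and let $\eps\le2^{-k-3}\delta$. Suppose that hypergraphs of arity $k$ have an error-free $\eps$-spectral sketching algorithm with $s(n)$ bits and running time $T(n)$. Then there is a $\delta$-verifier with running time $O(T(2kn))+\poly(n)$ and the following property. For every list of $m\ge32\,s(2kn)/\delta^2$ distinct scopes, all but a $2\exp(-\delta^2m/32)$ fraction of the sign vectors have an accepted witness. If $k$ is even, a cut sketching algorithm suffices.
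\end{theorem}

\paragraph{Matching Lower Bounds.}
Put $\alpha(k,\lambda)=1+(1-\lambda)(k/2-1)$ for $\lambda\in[0,1)$. The case $\lambda=0$ below concerns polynomial time, and $\alpha(k,0)=k/2$.

\begin{hypothesis}[$\XOR(\lambda)$]\label{hyp}
For all $k\ge3$ and $\eta>0$, there is no $\frac12$-verifier with running time $n^{O(n^\lambda)}$ for which a random $k$-XOR instance with $\lceil n^{\alpha(k,\lambda)-\eta}\rceil$ equations has an accepted witness with probability $1-o(1)$.
\end{hypothesis}

This is a nondeterministic form of Feige's hypothesis \cite{Fei02}. For conjectures of this kind, see \cite{Rud97,Bar12,CL24}. The exponent $\alpha(k,\lambda)$ is where spectral refutation starts to work \cite{AOW15,RRS17}, and sum-of-squares proofs of the corresponding degree fail below it \cite{KMOW17}. The witnesses of Feige, Kim and Ofek \cite{FKO06,GKM22} exist at somewhat lower densities. However, they certify only that a vanishing fraction of the constraints is violated, so they do not affect the hypothesis.

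\begin{theorem}\label{thm:lb}
Assume $\XOR(0)$. Fix $r$ and $\eta>0$, and let $\eps=2^{-r-5}$. No deterministic or Las Vegas polynomial-time algorithm computes, for all hypergraphs of arity $r$,
\begin{enumerate}
\item[(a)] $(1\pm\eps)$ cut sparsifiers with $O(n^{\lfloor r/2\rfloor-\eta})$ hyperedges, if $r\ge4$;
\item[(b)] $(1\pm\eps)$ spectral sparsifiers with $O(n^{r/2-\eta})$ hyperedges, if $r\ge3$.
\end{enumerate}
The same bounds hold for the number of bits in an error-free sketch.
\end{theorem}

Under the hypothesis, nearly linear size is therefore achievable deterministically for every fixed $\eps$ exactly up to arity $3$ for cuts, and exactly up to arity $2$ for spectral sparsifiers. Letting $r$ grow rules out size $\poly(n/\eps)$.

The theorem also covers deterministic dynamic and online algorithms with polynomial update time, so the Monte Carlo guarantees of \cite{KLP25} in these models cannot be made error-free. It covers logarithmic space as well. It even covers catalytic logarithmic space, where graphs can be sparsified \cite{MPR26}, since such a machine runs in expected polynomial time on a random catalytic tape \cite{BCKLS14}.

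Some assumption is necessary: if $\mathsf P=\mathsf{NP}$, then a smallest cut sparsifier with rounded weights can be found in polynomial time. One can also read Theorem~\ref{thm:red} as a barrier. Suppose that deterministic polynomial time gave spectral sparsifiers of size $O_\eps(n^{1.39})$ at arity $3$. Feige's reduction from 3SAT to 3XOR \cite{Fei02} would then give short witnesses of unsatisfiability for random 3CNF formulas with $o(n^{1.4})$ clauses, improving on \cite{FKO06}.

\paragraph{Trading Time for Size.}
Both sides extend to superpolynomial running times.

\begin{theorem}\label{thm:trade}
Fix $r\ge4$ and let $k=2\lfloor r/2\rfloor$.
\begin{enumerate}
\item[(a)] For every integer $1\le\ell\le n$, a $(1\pm\eps)$ cut sparsifier with $\Ot(n(n/\ell)^{k/2-1}/\eps^2)$ hyperedges can be computed deterministically in time $n^{O(\ell)}$. For even $r$, the same holds for spectral sparsifiers, with $\eps^4$ in place of $\eps^2$.
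\item[(b)] Assume $\XOR(\lambda)$, and let $\eps=2^{-r-5}$ and $\eta>0$. No deterministic or Las Vegas algorithm with running time $n^{O(n^\lambda)}$ computes $(1\pm\eps)$ cut sparsifiers with $O(n^{\alpha(k,\lambda)-\eta})$ hyperedges.
\end{enumerate}
\end{theorem}

For $\ell=\lceil n^\lambda\rceil$, the two exponents agree.

\paragraph{Codes and $\ell_1$ Row Sampling.}
Randomized methods also find nearly linear sets of reweighted rows that preserve all codeword weights of a linear code \cite{KPS24}, or that preserve $\|Ax\|_1$ for all $x$ \cite{CP15}; see also \cite{RR26}. Our reduction applies to these problems too.

\begin{corollary}\label{cor:other}
Assume $\XOR(0)$. No deterministic or Las Vegas polynomial-time algorithm computes
\begin{enumerate}
\item[(a)] $(1\pm\frac1{16})$ sparsifiers of size $\poly(n)$ for all binary linear codes of dimension at most $n$;
\item[(b)] $(1\pm\frac1{32k})$ $\ell_1$ sparsifiers with $O(n^{k/2-\eta})$ rows for all matrices with $n$ columns, for any fixed even $k\ge4$ and $\eta>0$.
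\end{enumerate}
\end{corollary}

Table~\ref{tab} summarizes the results for hypergraphs. Two questions remain open. For fixed $\eps$ and unbounded arity, our lower bound is only $n^{\Omega(\log(1/\eps))}$. For spectral sparsifiers of odd arity, we match the lower bound only at polynomial time.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||c c c c c||}
\hline
Work & Setting & Sparsification & Hyperedges & Exponent optimal?\\
\hline\hline
\cite{JLS23,KLP25} & Monte Carlo, poly.\ time & Spectral & $\Ot(n)$ & Yes\\
\cite{BSS12} & Deterministic, $r=2$ & Spectral & $O(n)$ & Yes\\
\hline
This work & Deterministic, poly.\ time & Cut & $\Ot(n^{\lfloor r/2\rfloor})$ & Under $\XOR(0)$\\
This work & Deterministic, poly.\ time & Spectral & $\Ot(n^{r/2})$ & Under $\XOR(0)$\\
This work & Deterministic, time $n^{O(n^\lambda)}$ & Cut & $\Ot(n^{\alpha(2\lfloor r/2\rfloor,\lambda)})$ & Under $\XOR(\lambda)$\\
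\hline
\end{tabular}
\caption{Sparsifier sizes for fixed arity $r$ and small fixed $\eps$.}
\label{tab}
\end{table}

\section{Technical Overview}

\subsection{Sparsifying by Signing}

To halve a set of hyperedges, we give each a sign $\sigma_e$, double the weights of the positive ones, and delete the negative ones. The energy changes by $\sum_e\sigma_eQ_e(x)$. Unlike for graphs, this is not a quadratic form. We control it by balancing the signs on combinatorial boxes.

List each hyperedge as a tuple $e=(e_1,\dots,e_r)\in V^r$, repeating a vertex if necessary. For $U\subseteq V$, let $\deg(U)$ be the number of pairs $(e,i)$ with $e_i\in U$. For a parameter $\Delta>0$, put
\[
\mu(U)=\deg(U)+\Delta|U|,\qquad \mu_v=\mu(\{v\}).
\]

\begin{definition}
A signing $\sigma$ is \emph{$(k,\delta)$-balanced} if
\[
\Bigl|\sum_e\sigma_e\prod_{i\in P}\one[e_i\in U_i]\Bigr|\le\delta\,\mu(U)
\]
for every nonempty $P\subseteq[r]$ with $|P|\le k$, every $U\subseteq V$, and all sets $U_i\subseteq U$.
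\end{definition}

The error must scale with $\mu(U)$, because a sparsifier has to be accurate on small cuts too.

\begin{theorem}[Key Technical Theorem]\label{thm:key}
Suppose we are given at most $n^r$ tuples in $V^r$, a number $\delta\in(0,1)$, and $\Delta\le n^{r-1}$.
\begin{enumerate}
\item[(a)] Let $1\le j\le r$ and $1\le\ell\le n$ be integers. If $\Delta\ge(n/\ell)^{j-1}\delta^{-2}\log n$, then a $(2j,O(\delta))$-balanced signing can be found deterministically in time $n^{O(\ell)}$.
\item[(b)] Let $r=2j+1\ge3$. If $\Delta\ge n^{j-1/2}\delta^{-3}\log n$, then an $(r,O(\delta))$-balanced signing can be found in deterministic polynomial time.
\end{enumerate}
\end{theorem}

The proof turns boxes into sets of nodes in auxiliary graphs. These graphs come from the refutation literature. We use Kikuchi graphs \cite{WEM19}, the Cauchy--Schwarz step for odd arity \cite{AOW15,AGK21,GKM22}, and regularized degree normalization \cite{HKM23}. Such tools have also been used to construct strings outside the range of a local map \cite{KPI25,GLY25}. We need a stronger conclusion, with error proportional to $\mu(U)$ for every $U$. We arrange all the graphs so that one matrix potential, in the style of Wigderson and Xiao \cite{WX08}, can choose the signs greedily.

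An expander decomposition, used as in \cite{ST11,KKTY21a}, then converts balance into relative error. The cut function of a hyperedge has degree $2\lfloor r/2\rfloor$, whereas its energy involves boxes on all $r$ positions. This is the source of the two exponents.

\subsection{Collisions as Refutations}

Fix the scopes of an XOR instance. We encode each sign vector $z$ as a hypergraph $H_z$ whose energies determine $\ip{z}{\chi(x)}$ for all $x$. If an error-free algorithm gives $H_z$ and $H_{z'}$ the same sketch, then $\ip{z-z'}{\chi(x)}$ is small for every $x$. Anyone can confirm the collision by running the algorithm twice.

Now suppose that sketches are much shorter than $m$ bits. Then some sketch is shared by a large set $Z$ of sign vectors. By concentration of measure, for almost every $y$ the set $Z$ contains both a point near $y$ and a point near $-y$. This pair proves that $\ip{y}{\chi(x)}$ is small for all $x$. A Monte Carlo algorithm escapes the argument, since its collision may be one of its errors.

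The use of a deterministic algorithm as a source of witnesses goes back to the hardness results for range avoidance of Ilango, Li and Williams \cite{ILW23} and Chen and Li \cite{CL24}. The closest precedents are those of Ren, Wang and Zhong \cite{RWZ25} and Ilango \cite{Ila25}, who start from average-case hardness against nondeterministic algorithms. Choosing a popular output of a compression algorithm is an idea of Fortnow and Santhanam \cite{FS11}. Our use of nearly antipodal collisions keeps the arity unchanged and loses only a constant factor in the number of equations. This is why the exponents match.

\subsection{Organization}

Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:alg} derives the algorithms from Theorem~\ref{thm:key}, which is proved in Section~\ref{sec:key}. Section~\ref{sec:lb} proves the lower bounds for hypergraphs, and Section~\ref{sec:other} treats codes and $\ell_1$.

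\section{Preliminaries}\label{sec:prelim}

We assume $n\ge2$ and write $\log$ for the logarithm to base $2$.

\subsection{Concentration}

We use McDiarmid's inequality. If $f:\{\pm1\}^m\to\R$ changes by at most $1$ when one coordinate is flipped, then each of the events $f\ge\E f+t$ and $f\le\E f-t$ has probability at most $\exp(-2t^2/m)$.

We also use a consequence of Lieb's theorem \cite[Corollary 3.3 and Lemma 4.3]{Tro12}. For real symmetric matrices $M,X$ and a uniform sign $\sigma$,
\begin{equation}\label{eq:lieb}
\E_\sigma\tr\exp(M+\sigma X)\le\tr\exp(M+X^2/2).
\end{equation}

\subsection{Expander Decomposition}

For a set $E$ of hyperedges, write $Q_E=\sum_{e\in E}Q_e$.

\begin{lemma}\label{lem:exp}
Let $E$ consist of $m$ hyperedges, and define $\mu$ from $E$ with $\Delta=m/n$. In deterministic polynomial time, one can partition $V$ so that at least $m/2$ hyperedges lie inside a part and
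\[
\sum_v\mu_v\bar x_v^2\le O(\log^2n)\,Q_E(x)\qquad\text{for all }x\in\R^V.
\]
Here $\bar x$ is obtained from $x$ by subtracting its $\mu$-weighted mean on each part.
\end{lemma}

\begin{proof}
Replace each hyperedge by a clique, to get a multigraph $G$ with $\deg_G(v)\le r\mu_v$. Let $\phi\in(0,1)$. For a current part $W$, apply the algorithmic Cheeger inequality to $G[W]$, with loops added to make the degrees $r\mu_v$. It either finds a nontrivial cut $(S,W\setminus S)$ with at most $\phi\min\{\mu(S),\mu(W\setminus S)\}$ edges, or shows that for all $x$,
\[
\sum_{uv\in G[W]}(x_u-x_v)^2\ge\frac{\phi^2}{4r}\min_{c\in\R}\sum_{v\in W}\mu_v(x_v-c)^2 .
\]
Split parts until the second case holds for all of them, and charge each cut to its lighter side. Since $\mu(V)=(r+1)m$ and $\mu_v\ge m/n$, a vertex is on the lighter side $O(\log n)$ times. So $O(\phi m\log n)$ edges of $G$ are cut, which is at most $m/2$ for a suitable $\phi=\Theta(1/\log n)$. Each hyperedge meeting two parts accounts for one of these edges. To finish, sum the displayed inequality over the parts and use $\sum_{uv\in G}(x_u-x_v)^2\le r^2Q_E(x)$.
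\end{proof}

\section{Deterministic Hypergraph Sparsification by Signing}\label{sec:alg}

In this section we prove Theorems~\ref{thm:alg} and~\ref{thm:trade}(a), assuming Theorem~\ref{thm:key}.

\subsection{From Balance to Relative Error}

Let $E$, $\mu$ and the partition be as in Lemma~\ref{lem:exp}, and let $E'\subseteq E$ be the hyperedges that lie inside a part. Degrees in $E'$ are at most those in $E$. So for a balanced signing of $E'$ with $\Delta=|E|/n$, we may use the measure $\mu$ of $E$ in the bound.

\begin{claim}\label{clm:cut}
If $\sigma$ is a $(2\lfloor r/2\rfloor,\delta)$-balanced signing of $E'$, then for all $x\in\{0,1\}^V$,
\[
\Bigl|\sum_{e\in E'}\sigma_eQ_e(x)\Bigr|\le O(\delta\log^2n)\,Q_E(x).
\]
\end{claim}

\begin{proof}
The vector $x$ splits each part into two sides. Let $U$ be the union of the sides of smaller $\mu$-weight, one from each part. Then $\mu(U)\le2\sum_v\mu_v\bar x_v^2$. For $e\in E'$,
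\[
Q_e(x)=1-\prod_{i=1}^r\one[e_i\in U]-\prod_{i=1}^r\bigl(1-\one[e_i\in U]\bigr).
\]
Expand the right side as a polynomial in the $r$ indicators. The constant term is zero. The coefficient of the full product is $-1-(-1)^r$, which is zero for odd $r$. Hence balance applies to every monomial, and the signed sum is $O(\delta\mu(U))$. Now apply Lemma~\ref{lem:exp}.
\end{proof}

\begin{claim}\label{clm:spec}
If $\sigma$ is an $(r,\delta)$-balanced signing of $E'$, then for all $x\in\R^V$,
\[
\Bigl|\sum_{e\in E'}\sigma_eQ_e(x)\Bigr|\le O(\sqrt\delta\log^3n)\,Q_E(x).
\]
\end{claim}

\begin{proof}
For $e\in E'$ we have $Q_e(x)=Q_e(\bar x)$. Let $p^+=\max(\bar x,0)$ and $p^-=\max(-\bar x,0)$. Taking maxima and minima over the entries of $e$,
\[
\max\bar x-\min\bar x=(\max p^+-\min p^+)+(\max p^--\min p^-).
\]
Also, $\max_ia_i=\sum_{\emptyset\ne I\subseteq[r]}(-1)^{|I|+1}\min_{i\in I}a_i$ for any reals $a_1,\dots,a_r$. So $Q_e(\bar x)$ is a linear combination, with coefficients depending only on $r$, of the products
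\[
\min_{i\in I}p(e_i)\cdot\min_{i\in J}p'(e_i)
=\int_0^\infty\!\!\int_0^\infty\prod_{i\in I}\one[e_i\in R_s]\prod_{i\in J}\one[e_i\in R'_t]\,ds\,dt .
\]
Here $I,J\subseteq[r]$ are nonempty, $p,p'\in\{p^+,p^-\}$, $R_s=\{v:p(v)>s\}$ and $R'_t=\{v:p'(v)>t\}$.

Fix $s,t$, and consider the signed sum of the integrand over $E'$. By balance with $U=R_s\cup R_t'$, its absolute value is at most $2\delta\max\{\mu(R_s),\mu(R'_t)\}$. By counting nonzero terms, it is also at most $\min\{\mu(R_s),\mu(R'_t)\}$. It is therefore at most the geometric mean $\sqrt{2\delta\,\mu(R_s)\mu(R'_t)}$.

It remains to integrate. Let $M=\sum_v\mu_v\bar x_v^2$ and $b=\max_vp(v)$, and assume $b>0$. Since $\mu(V)=O(n)\min_v\mu_v$, we have $b^2\mu(V)=O(nM)$. By Cauchy--Schwarz,
\[
\int_0^b\!\sqrt{\mu(R_s)}\,ds\le\frac bn\sqrt{\mu(V)}+\Bigl(\int_{b/n}^b\frac{ds}s\Bigr)^{1/2}\Bigl(\int_0^bs\,\mu(R_s)\,ds\Bigr)^{1/2}=O\bigl(\sqrt{M\log n}\bigr).
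\]
The same bound holds for $R'_t$. The total error is thus $O(\sqrt\delta\,M\log n)$, and Lemma~\ref{lem:exp} bounds $M$.
\end{proof}

\subsection{Sparsification Algorithm}

\begin{algorithm}[H]
\caption{DeterministicSparsify$(H,\delta,\Delta_0)$}\label{alg}
Let $E_0$ be the set of the $m$ hyperedges of $H$, and let $E_i=\emptyset$ for $i\ge1$.\\
\For{$i=0,\dots,\lfloor\log m\rfloor$}{
\While{$|E_i|\ge n\Delta_0$}{
Apply Lemma~\ref{lem:exp} to $E_i$, and let $E'$ be the hyperedges inside a part.\\
Sign $E'$ by Theorem~\ref{thm:key}, with parameters $\delta$ and $\Delta=|E_i|/n$.\\
Negate all signs if more than half are positive.\\
Remove $E'$ from $E_i$, and add its positive hyperedges to $E_{i+1}$.
}}
\Return{$\bigcup_iE_i$, with weight $2^i$ on $E_i$.}
\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:alg} and~\ref{thm:trade}(a)]
Give $E_i$ weight $2^i$ throughout the algorithm. At most $m/2^i$ hyperedges ever enter $E_i$, and each iteration of the inner loop removes at least half of $E_i$. Since $m\le n^r$, there are $O(\log^2n)$ iterations in total, and the output has $O(n\Delta_0\log n)$ hyperedges.

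One iteration changes the energy by $2^i\sum_{e\in E'}\sigma_eQ_e(x)$, and $2^iQ_{E_i}(x)$ is at most the current energy. Let $c>0$ be a small constant. Take $\delta=c\eps/\log^4n$ for cuts and $\delta=(c\eps/\log^5n)^2$ for spectral sparsification. By Claims~\ref{clm:cut} and~\ref{clm:spec}, each iteration has relative error $O(c\eps/\log^2n)$. The accumulated error is at most $\eps$.

Finally, let $\Delta_0$ be the threshold required by Theorem~\ref{thm:key}. For cuts, and for spectral sparsification with even $r$, part (a) with $j=\lfloor r/2\rfloor$ gives $\Delta_0=(n/\ell)^{j-1}\delta^{-2}\log n$. Taking $\ell=1$ gives polynomial time. For spectral sparsification with odd $r$, part (b) gives $\Delta_0=n^{r/2-1}\delta^{-3}\log n$. These choices yield the stated sizes and running times.
\end{proof}

\section{Proof of the Key Technical Theorem}\label{sec:key}

\subsection{Signing Several Graphs at Once}

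A \emph{labelled graph} is a loopless multigraph whose edges have labels in $[m]$, such that the edges with any one label form a matching. Given $\sigma\in\{\pm1\}^m$, each edge with label $i$ has a \emph{value}. This value is prescribed to be either $\sigma_i$, or $\sigma_i\sigma_{i'}$ for a specified $i'<i$. For disjoint sets of nodes $\cA,\cB$, let $\val(\cA,\cB)$ be the total value of the edges between them. Let $\vol(\cA)$ be the sum of the degrees in $\cA$.

\begin{lemma}[Signing Lemma]\label{lem:sign}
Let $\Gamma_1,\dots,\Gamma_q$ be labelled graphs, where $\Gamma_c$ has $N_c$ nodes and a parameter $\delta_c\in(0,1)$. Put $L_c=2\ln(4qN_c)$. One can deterministically find $\sigma\in\{\pm1\}^m$ such that, for all $c$ and all disjoint sets of nodes $\cA,\cB$ of $\Gamma_c$,
\[
|\val(\cA,\cB)|\le\delta_c\vol(\cA\cup\cB)+\frac{L_c}{\delta_c}\,|\cA\cup\cB| .
\]
The running time is polynomial in $m$, the total size of the graphs, and $\max_c1/\delta_c$.
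\end{lemma}

\begin{proof}
Consider one graph, and omit the index $c$. Put $\tau=L/\delta^2$ and $\theta=L/\delta$. Let $D$ be the diagonal matrix whose entry $D_a$ is the degree of $a$ plus $\tau$. Write the signed adjacency matrix of the edges with label $i$ as $\sigma_iA_i$, and let $X_i=D^{-1/2}A_iD^{-1/2}$. Then $X_i$ depends only on $\sigma_1,\dots,\sigma_{i-1}$.

Because these edges form a matching, $X_i^2$ is diagonal and does not depend on any sign. Its entry at $a$ is $1/(D_aD_b)$ if $a$ is matched to $b$, and is zero if $a$ is unmatched. It follows that $\sum_iX_i^2\preceq I/\tau$.

Let $\Phi_i$ be the sum, over all $q$ graphs and both choices of $\pm$, of
\[
\frac{e^{-\theta^2/(2\tau)}}{N}\,\tr\exp\Bigl(\pm\theta\sum_{h\le i}\sigma_hX_h+\frac{\theta^2}2\sum_{h>i}X_h^2\Bigr).
\]
This depends only on $\sigma_1,\dots,\sigma_i$, and $\Phi_0\le2q$. By \eqref{eq:lieb}, the average of $\Phi_i$ over the two values of $\sigma_i$ is at most $\Phi_{i-1}$. Evaluate both values of $\Phi_i$ to additive error $q/m$, and choose the smaller. This takes polynomial time by a Taylor expansion, because the exponents have polynomially bounded norm.

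At the end $\Phi_m\le4q$, so in each graph
\[
\Bigl\|\sum_i\sigma_iX_i\Bigr\|\le\frac{\ln(4qN)}\theta+\frac\theta{2\tau}=\delta .
\]
Test this matrix against $D^{1/2}\one_\cA$ and $D^{1/2}\one_\cB$. We get $|\val(\cA,\cB)|\le\delta\sum_{a\in\cA\cup\cB}D_a$, which is the claimed bound.
\end{proof}

Below, the labels are the given tuples, in any fixed order. The assumptions of Theorem~\ref{thm:key} imply $1/\delta\le\poly(n)$.

\subsection{Boxes on at Most \texorpdfstring{$2j$}{2j} Positions}

\begin{proof}[Proof of Theorem~\ref{thm:key}(a)]
Fix a nonempty $P$ with $|P|\le2j$. List its elements, with repetitions, as a sequence of length $2j$. Each tuple $e$ then gives a sequence $v_1(e),\dots,v_{2j}(e)$ of vertices. The sums that we must bound have the form
\[
\Sigma=\sum_e\sigma_e\prod_{i=1}^{2j}\one[v_i(e)\in U_i],\qquad U_1,\dots,U_{2j}\subseteq U .
\]

For each $h\in[\ell]$, we build a bipartite graph $\Gamma_{P,h}$. Add $2h$ dummy vertices to $V$. A left node is a sequence of $2j$ subsets of the enlarged vertex set, the first $j$ of size $h$ and the last $j$ of size $h-1$. In a right node, the first $j$ subsets have size $h-1$ and the last $j$ have size $h$. For each $e$, and each sequence of $(h-1)$-sets $Z_i\not\ni v_i=v_i(e)$, join
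\[
(Z_1\cup\{v_1\},\dots,Z_j\cup\{v_j\},Z_{j+1},\dots,Z_{2j})
\quad\text{to}\quad
(Z_1,\dots,Z_j,Z_{j+1}\cup\{v_{j+1}\},\dots,Z_{2j}\cup\{v_{2j}\})
\]
by an edge with label $e$ and value $\sigma_e$. Given $e$, either endpoint determines all the $Z_i$, so these edges form a matching.

Apply Lemma~\ref{lem:sign} to all the graphs $\Gamma_{P,h}$, each with parameter $\delta$. This takes time $n^{O(\ell)}$, and $\Gamma_{P,h}$ has $L=O(h\log n)$.

Now fix a nonempty $U$ and the sets $U_i$, and take $h=\min\{\ell,|U|\}$. Let $U_i^+$ be $U_i$ together with the dummy vertices, so that $u_i=|U_i^+|$ lies in $[2h,3|U|]$. Let $\cA$ and $\cB$ be the left and right nodes whose $i$th set is contained in $U_i^+$ for every $i$. Put $K=\prod_i\binom{u_i-1}{h-1}>0$. An edge with label $e$ joins $\cA$ to $\cB$ exactly when $v_i\in U_i$ and $Z_i\subseteq U_i^+\setminus\{v_i\}$ for all $i$. Therefore
\[
\val(\cA,\cB)=K\,\Sigma .
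\]

We have $\binom{u_i}{h-1}\le2\binom{u_i-1}{h-1}$ and $\binom{u_i}h=\frac{u_i}h\binom{u_i-1}{h-1}$. An edge with label $e$ meets $\cA\cup\cB$ only if $e$ has an entry in $U$ and $Z_i\subseteq U_i^+$ for all $i$. These facts give
\[
\vol(\cA\cup\cB)=O(K\deg(U)),\qquad|\cA\cup\cB|=O\bigl(K(|U|/h)^j\bigr).
\]
Divide the bound of Lemma~\ref{lem:sign} by $K$, and use $|U|/h\le n/\ell$:
\[
|\Sigma|=O\Bigl(\delta\deg(U)+\frac{\log n}\delta\,|U|\,(n/\ell)^{j-1}\Bigr)=O(\delta\mu(U)).\qedhere
\]
\end{proof}

\subsection{Boxes on All Positions for Odd Arity}

\begin{proof}[Proof of Theorem~\ref{thm:key}(b)]
The graphs from part (a), with $\ell=1$, handle all $P\ne[r]$. We add three graphs for $P=[r]$, and apply Lemma~\ref{lem:sign} to all the graphs together.

Let $g=\lceil\delta^2\Delta/\log n\rceil$. We will use the inequalities
\begin{equation}\label{eq:g}
(g+n^{j-1})\log n\le3\delta^2\Delta,\qquad n^{2j-1}\log n\le\delta^4g\Delta,\qquad \delta^2g\ge1 .
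\end{equation}
The first two follow from $\Delta\ge n^{j-1/2}\delta^{-3}\log n$. For the third, this assumption gives $g\ge n^{j-1/2}/\delta$. Together with $\Delta\le n^{2j}$, it also gives $\delta^{-3}\le n^{j+1/2}\le n^{3(j-1/2)}$.

\paragraph{Forming groups.}
Write $e=(w_e,A_e,B_e)$, with $w_e\in V$ and $A_e,B_e\in V^j$. For each $w$, regard the tuples with $w_e=w$ as edges $(A_e,B_e)$ of a bipartite multigraph. Compute a maximal matching in it. If the matching has at least $g$ edges, remove $g$ of them as a \emph{group}, and repeat.

When this stops, the last maximal matching has left and right endpoint sets $\cX_w$ and $\cY_w$, each of size less than $g$. Every remaining tuple with $w_e=w$ has $A_e\in\cX_w$ or $B_e\in\cY_w$. Say that it has \emph{type 1} if $A_e\in\cX_w$, and \emph{type 2} otherwise.

The graphs defined below depend only on this decomposition. To analyze them, fix $U_1,\dots,U_r\subseteq U$, and put $\cX=U_2\times\dots\times U_{j+1}$ and $\cY=U_{j+2}\times\dots\times U_r$. Call $e$ \emph{active} if $A_e\in\cX$ and $B_e\in\cY$. We must bound the sum of $\sigma_e$ over the active tuples with $w_e\in U_1$.

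\paragraph{Ungrouped tuples.}
The first graph has parameter $\delta$. Its left nodes are the pairs $(w,A)$ with $A\in\cX_w$, and its right nodes are the elements of $V^j$. Each tuple $e$ of type 1 gives one edge from $(w_e,A_e)$ to $B_e$, with label $e$ and value $\sigma_e$.

Let $\cA$ be the left nodes in $U_1\times\cX$, and let $\cB=\cY$. The tuples of type 1 contribute exactly $\val(\cA,\cB)$. We have $\vol(\cA\cup\cB)\le2\deg(U)$ and $|\cA\cup\cB|\le(g+n^{j-1})|U|$. By Lemma~\ref{lem:sign} and \eqref{eq:g}, their contribution is $O(\delta\mu(U))$. The second graph treats type 2 symmetrically.

\paragraph{Grouped tuples.}
The third graph has parameter $\delta^2$, and each of its two sides is a copy of $V^j\times V^j$. For each pair $e'<e$ in the same group, join the left node $(A_e,B_{e'})$ to the right node $(A_{e'},B_e)$. This edge has label $e$ and value $\sigma_e\sigma_{e'}$. Within a group, all the $A_{e'}$ are distinct and so are all the $B_{e'}$. So the edges with label $e$ form a matching.

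Let $\cA$ and $\cB$ be the left and right copies of $\cX\times\cY$. The edge for $e',e$ joins $\cA$ to $\cB$ exactly when both tuples are active. It meets $\cA\cup\cB$ only if $e$ has an entry in $U$. Hence $\vol(\cA\cup\cB)\le2g\deg(U)$, and also $|\cA\cup\cB|\le2n^{2j-1}|U|$.

For a group $\gamma$, let $S_\gamma$ be the sum of $\sigma_e$ over its active tuples. By Lemma~\ref{lem:sign} and \eqref{eq:g},
\[
\sum_\gamma S_\gamma^2\le\deg(U)+2\,|\val(\cA,\cB)|=O\bigl(\delta^2g\,\mu(U)\bigr).
\]
At most $\deg(U)/g$ groups have their common vertex $w$ in $U_1$. By Cauchy--Schwarz, the sum of $S_\gamma$ over these groups is $O(\delta\mu(U))$ in absolute value. Adding the three contributions completes the proof.
\end{proof}

\section{Lower Bounds for Error-Free Sparsification}\label{sec:lb}

\subsection{Lower Bound Set-up}

Fix $m$ distinct scopes in $[n]^k$. For $z\in\{\pm1\}^m$, define a hypergraph $H_z$ on the $2kn$ vertices $[k]\times[n]\times\{\pm1\}$ as follows. For each scope $e=(i_1,\dots,i_k)$, and each $b\in\{\pm1\}^k$ with $b_1\cdots b_k=z_e$, include the hyperedge
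\[
\{(1,i_1,b_1),\dots,(k,i_k,b_k)\}.
\]
These $2^{k-1}m$ hyperedges are distinct and have size $k$.

\begin{claim}\label{clm:gadget}
There are constants $a_0,a_1$, depending only on $k$, with $a_0\ge|a_1|\ge2^{-k-1}a_0>0$, and vectors $p^x$ indexed by $x\in\{\pm1\}^n$, such that for all $z$ and $x$,
\[
Q_{H_z}(p^x)=a_0m+a_1\ip{z}{\chi(x)}.
\]
If $k$ is even, the vectors $p^x$ can be taken to have entries in $\{0,1\}$.
\end{claim}

\begin{proof}
For numbers $\beta_1,\dots,\beta_k$ to be chosen, put $p^x(j,i,b)=\beta_j\one[bx_i=1]$. The hyperedge for $(e,b)$ then has energy $f(b_1x_{i_1},\dots,b_kx_{i_k})$, for a fixed function $f:\{\pm1\}^k\to\R_{\ge0}$. Let $f_0=\E f(t)$ and $f_1=\E[f(t)\,t_1\cdots t_k]$ for uniform $t$. The hyperedges of the scope $e$ have total energy
\begin{equation}\label{eq:fourier}
\sum_{t\in\{\pm1\}^k}f(t)\,\frac{1+z_e\chi_e(x)\,t_1\cdots t_k}2=2^{k-1}\bigl(f_0+f_1z_e\chi_e(x)\bigr).
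\end{equation}
So we take $a_0=2^{k-1}f_0$ and $a_1=2^{k-1}f_1$. Since $f\ge0$, we have $|f_1|\le f_0$.

For even $k$, let all $\beta_j=1$. Then $f(t)=1-\one[t=\one]-\one[t=-\one]$. Thus $f_0\le1$ and $f_1=-2^{1-k}$.

For odd $k$, let $\beta_1=2$ and $\beta_j=1$ for $j\ge2$. Then
\[
f(t)=1+3\cdot\one[t_1=1]-3\cdot\one[t=\one]-\one[t=-\one].
\]
Thus $f_0\le4$ and $f_1=2^{-k}(-3+1)=-2^{1-k}$.
\end{proof}

\subsection{Lower Bound Analysis}

We state the main step for general objects. Error-free sketches for a family of nonnegative queries are defined exactly as in Definition~\ref{def:sketch}.

\begin{lemma}[Collision Lemma]\label{lem:coll}
Suppose that, from $m$ distinct scopes and $z\in\{\pm1\}^m$, one can build in polynomial time an object $O_z$. Suppose that each $x\in\{\pm1\}^n$ gives a query, independent of $z$, whose value on $O_z$ is
\[
F_z(x)=a_0m+a_1\ip z{\chi(x)},\qquad\text{where }a_0\ge|a_1|\ge\kappa a_0>0 .
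\]
Let $\eps\le\kappa\delta/4$, and suppose that these objects have an error-free $\eps$-sketching algorithm with $s$ bits. Then there is a $\delta$-verifier that runs this algorithm twice and otherwise takes polynomial time. If $m\ge32s/\delta^2$, then all but a $2\exp(-\delta^2m/32)$ fraction of the sign vectors have an accepted witness.
\end{lemma}

\begin{proof}
A witness for $y$ consists of $z,z'\in\{\pm1\}^m$ and two strings of coins. The verifier accepts if all of the following hold:
\begin{enumerate}
\item the scopes are distinct;
\item $z$ is within Hamming distance $\delta m/4$ of $y$, and $z'$ is within Hamming distance $\delta m/4$ of $-y$;
\item with the given coins, the algorithm outputs the same string on $O_z$ and on $O_{z'}$.
\end{enumerate}

\emph{Soundness.} Suppose that the verifier accepts, and fix $x$. The decoded value lies in both $(1\pm\eps)F_z(x)$ and $(1\pm\eps)F_{z'}(x)$. Therefore
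\[
|a_1|\,\bigl|\ip{z-z'}{\chi(x)}\bigr|=|F_z(x)-F_{z'}(x)|\le\eps\bigl(F_z(x)+F_{z'}(x)\bigr)\le4\eps a_0m ,
\]
and so $|\ip{z-z'}{\chi(x)}|\le\delta m$. The second check gives $\|y-z\|_1\le\delta m/2$ and $\|y+z'\|_1\le\delta m/2$. Since $2y=(z-z')+(y-z)+(y+z')$, we conclude that $|\ip y{\chi(x)}|\le\delta m$.

\emph{Completeness.} For each $z$, fix coins on which the algorithm produces an output. Some output is shared by a set $Z$ of at least $2^{m-s}$ sign vectors. Let $d(y)$ be the Hamming distance from a uniform $y$ to $Z$. By the lower tail of McDiarmid's inequality,
\[
2^{-s}\le\Pr[d(y)=0]\le\exp\bigl(-2(\E d)^2/m\bigr).
\]
Hence $\E d\le\sqrt{sm/2}\le\delta m/8$. By the upper tail, $\Pr[d(y)>\delta m/4]\le\exp(-\delta^2m/32)$, and the same bound holds for $-y$. Outside these two events, the points of $Z$ nearest to $y$ and to $-y$, together with their coins, form an accepted witness.
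\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Apply Lemma~\ref{lem:coll} with $O_z=H_z$ and $\kappa=2^{-k-1}$, using Claim~\ref{clm:gadget}.
\end{proof}

\begin{claim}\label{clm:round}
A $(1\pm\eps)$ cut or spectral sparsifier with $s$ hyperedges can be converted in polynomial time into a $2\eps$-sketch of the same kind with $O(s\log(n/\eps))$ bits.
\end{claim}

\begin{proof}
Each retained hyperedge crosses some cut, and that cut has value at most $n^r$ in $H$. So every weight is at most $2n^r$. Round all weights down to multiples of $\eps$. As $H$ is unweighted, this lowers the energy by at most $\eps Q_H(x)$. Now write down the hyperedges and their rounded weights, padded to a fixed length.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lb} and~\ref{thm:trade}(b)]
Let $k=r$ in the spectral case and $k=2\lfloor r/2\rfloor$ in the cut case. For Theorem~\ref{thm:lb}, take $\lambda=0$. Write $\alpha=\alpha(k,\lambda)$. We may assume $\eta\le1$.

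Suppose that the algorithm in question exists. By Claim~\ref{clm:round}, it gives error-free sketches of accuracy $2^{-r-4}\le2^{-k-3}\cdot\frac12$ with $O(n^{\alpha-\eta}\log n)$ bits. Theorem~\ref{thm:red} then gives a $\frac12$-verifier with running time $n^{O(n^\lambda)}$.

Consider a random instance with $m=\lceil n^{\alpha-\eta/2}\rceil$ equations. For large $n$, this $m$ meets the requirement of Theorem~\ref{thm:red}. Since $\alpha\le k/2$, the scopes are distinct with probability at least $1-m^2/n^k=1-o(1)$. So the instance has an accepted witness with probability $1-o(1)$. This contradicts $\XOR(\lambda)$.
\end{proof}

\section{Lower Bounds for Codes and \texorpdfstring{$\ell_1$}{l1} Row Sampling}\label{sec:other}

In both problems, a sparsifier is a subset of the rows of a matrix, with nonnegative weights. For a code, it must preserve the weight of every codeword. For $\ell_1$, it must preserve $\|Ax\|_1$ for every real $x$.

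\begin{proof}[Proof of Corollary~\ref{cor:other}]
The matrices below have $\poly(n)$ rows, entries in $\{0,\pm1\}$, and $O(k)$ nonzero entries per row. After zero rows are discarded, the rounding of Claim~\ref{clm:round} applies to them; queries at coordinate vectors bound the weights. It turns a sparsifier with $s$ rows into a sketch with $O(s\log n)$ bits and twice the error. By the preceding proof, it suffices to give encodings for Lemma~\ref{lem:coll}, with $\delta=\frac12$.

(a) For a scope $e=(i_1,\dots,i_k)$, use the linear form $\xi_{i_1}+\dots+\xi_{i_k}+\one[z_e=-1]\,\xi_0$ on $\mathbb F_2^{n+1}$ as a row. Query the message with $\xi_0=1$ and $(-1)^{\xi_i}=x_i$. Its codeword has weight $(m-\ip z{\chi(x)})/2$. So $\kappa=1$, and sketch accuracy $\frac18$ suffices. This rules out size $O(n^{k/2-\eta})$ for every $k$.

(b) Use the $kn$ columns $[k]\times[n]$. For each scope $e$, and each $b\in\{\pm1\}^k$ with product $z_e$, include the row with entry $b_j$ in column $(j,i_j)$ for each $j$. Query the vector whose coordinate $(j,i)$ is $x_i$. Then \eqref{eq:fourier} applies with $f(t)=|t_1+\dots+t_k|$, and $f_0\le\sqrt k$.

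To compute $f_1$, let $S=t_3+\dots+t_k$, which is even. Then
\[
\E_{t_1,t_2}[t_1t_2f(t)]=\tfrac14\bigl(|S+2|-2|S|+|S-2|\bigr)=\one[S=0].
\]
The product $t_3\cdots t_k$ is constant on the event $S=0$. Hence $|f_1|=\Pr[S=0]\ge1/\sqrt{2k}$. We may therefore take $\kappa=1/(2k)$, and sketch accuracy $1/(16k)$ suffices.
\end{proof}

\end{document}
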